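\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\N{\mathcal{N}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\Y{\mathcal{Y}}
\def\Z{\mathcal{Z}}
\def\PP{\mathbb{P}}
\def\GG{\Gamma}
\def\ep{\varepsilon}
\def\Res{\mathrm{Res}}
\def\gen#1{\langle #1\rangle}

\begin{document}
\begin{center}
{\bf\Large A necessary and sufficient condition for conductive homogeneity of locally symmetric polygon-based self-similar sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every $p\in(1,\infty)$ we characterise $p$-conductive homogeneity of the locally symmetric polygon-based self-similar sets of Kigami and Ota. The criterion compares finitely many exponential growth rates. It needs no assumption on the symmetry group or on contact points, and it includes the borderline case in which the rates coincide. For square carpets with a full frame it becomes one inequality for a finite resistor network. We obtain members of the class that are not $2$-conductively homogeneous, and a carpet that is conductively homogeneous for $p=2$ but not for large $p$. The latter answers a question of Cao and Chen.
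\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to decide when a locally symmetric polygon-based self-similar set $K$ is conductively homogeneous. These sets were introduced by Kigami and Ota \cite{KO}. They are generated by contracted copies of a regular $J$-gon, under the rule that two copies sharing a side are mirror images. A group $G$, possibly trivial, records the global symmetry. Conductive homogeneity \cite{Ki} asks that the best and the worst discrete $p$-conductances at each scale be comparable. It is the hypothesis under which Kigami constructs Sobolev spaces and, for $p=2$, diffusions.

Kigami and Ota give several combinatorial sufficient conditions, valid for $p$ above the Ahlfors regular conformal dimension $\dim_{AR}K$. They give no necessary condition and no example of failure. The whole range $1<p<\infty$ was reached by Murugan and Shimizu \cite{MS} for the standard Sierpi\'nski carpet, and by Murugan \cite{Mu} for generalised Sierpi\'nski carpets of any dimension. Those carpets have all the symmetries of the cube. Outside the class of \cite{KO}, Cao and Qiu \cite{CQ} found a carpet with unequal contraction ratios and no standard self-similar energy. Cao and Chen \cite{CC} found carpets for which conductive homogeneity holds at $p=2$ and fails for $p$ near $1$. They asked whether its validity for one exponent implies its validity for all larger ones.

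We first explain our result for squares. Divide a square into $L\times L$ squares and keep a proper subset of them that contains all the squares along the boundary. Assume that the kept squares are connected through sides, and that two of them sharing only a corner have a common neighbour. Iterate this, reflecting the picture whenever a side is crossed. We call the limit a \emph{framed carpet}. Let $a$ and $a'$ be the numbers of full rows and full columns in the first step. We may suppose that $a\ge a'$. Consider the network whose nodes are the maximal horizontal segments in the union of the sides of the kept squares, each kept square being an edge that joins its top to its bottom. Let $\Res_p$ be its $p$-resistance between the top node and the bottom node.

\begin{Th}[see Theorem~\ref{framed}]
Let $p>\dim_{AR}K$. A framed carpet $K$ is $p$-conductively homogeneous if and only if $\Res_p<L^{p-1}/a$. If contacts at corners are disregarded in the definition, this holds for all $p>1$.
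\end{Th}

For the standard carpet and $p=2$ the inequality reads $7/6<3/2$. These are the shorting and cutting bounds of Barlow and Bass \cite{BB2}, and the gap between them underlies the restoration of isotropy in \cite{BHHW}; see also \cite{CCQ}.

In general, full rows are replaced by \emph{closed families} $\Y$. Such a family prescribes which sets of sides and vertices a path may use, and is stable under renormalisation. There are finitely many of them, and they can be read off from the first step. Each has two resistance growth rates. The rate $\kappa(\Y)$ is obtained by allowing only the paths prescribed by $\Y$, and the rate $\theta(\Y)$ by short-circuiting them. Let $\kappa$ be the least of the $\kappa(\Y)$. The minimal families with $\kappa(\Y)=\kappa$ are called \emph{basic}. A collection of basic families \emph{spans} if short-circuiting all of them gives a rate less than $\kappa$. A minimal spanning collection is a \emph{basis}.

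\begin{Th}[= Theorem~\ref{main}]
Let $1<p<\infty$, and suppose that $K$ is not the whole polygon. Then $K$ is $p$-conductively homogeneous if and only if every basic family belongs to a basis.
\end{Th}

We do not treat $p=1$, and for a general system we have no closed formula for the rates.

The comparison of a cut structure with a shorted one is due to Sabot \cite{Sa}, for finitely ramified sets and $p=2$. Cao, Gu and Qiu \cite{CGQ} strengthened it and extended it to all $p$. Their criteria require strict inequalities, and Corollary~\ref{sabot} is the counterpart for our sets. Our treatment of equality is modelled on the fact that a nonnegative matrix has a positive eigenvector exactly when its basic classes are its final classes \cite[Chapter~2]{BP}. Folding of paths goes back to \cite{BB1}, and our closed families develop the boundary map $F_\partial$ of \cite{KO}. Lemma~\ref{hub} adapts an iteration of Bourdon and Kleiner \cite{BK}, in the low-dimensional form used in \cite{MS}.

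The paper is arranged as follows. Section~\ref{SET} fixes the setting and Section~\ref{TYP} defines the growth rates. Section~\ref{RES} contains the results and examples. Sections~\ref{FOL} and \ref{HUB} provide the tools. Sufficiency is proved in Section~\ref{SUF}, necessity in Section~\ref{NEC}, and the remaining results in Section~\ref{REM}.

\section{Polygon-based self-similar sets and conductive homogeneity}\label{SET}

Throughout, $1<p<\infty$, $q=p/(p-1)$, and $(S,\{f_s\}_{s\in S},G)$ is a $(J,G)$-s.s.\ system in the sense of \cite[Definition~2.6]{KO}. Thus $Q_*$ is a regular $J$-gon, $G$ is a group of its symmetries, and the $f_s$ are similitudes of a common ratio $r$ that map $Q_*$ into itself. Let $K$ be the self-similar set and $N=\#S$. We assume $K\ne Q_*$. By comparison of areas this means
\[
Nr^2<1.
\]
The elements of $T_n=S^n$ are called \emph{cells} of level $n$. We write $Q_w=f_w(Q_*)$ and $K_w=f_w(K)$, and $[w]_k$ for the first $k$ letters of $w$. For sets of words, $AB=\{wu\mid w\in A,u\in B\}$. Let $E_n^\ell$ be the set of pairs of cells whose polygons share a side, and $E_n^*$ the set of pairs $w\neq v$ with $K_w\cap K_v\ne\emptyset$. We use the following facts from \cite[Theorems~2.11 and 2.12]{KO}.
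\begin{itemize}
\item[(P1)] $G$ preserves $K$ and acts on each $T_n$, with $f_{g(w)}^{-1}gf_w\in G$.
\item[(P2)] Two distinct polygons of the same level are disjoint or meet in a common vertex or a common side. If $Q_w$ and $Q_v$ share a side and $R$ is the reflection in it, then $f_w^{-1}Rf_v\in G$.
\item[(P3)] Each side of $Q_*$ meets $K$ and contains a side of some polygon of each level. The graph $(T_n,E_n^\ell)$ is connected.
\end{itemize}
At most six polygons of one level have a point in common. A point $x\in K$ is an \emph{isolated contact point} if, for some $n$, the set $\{w\in T_n\mid x\in K_w\}$ is not $E_n^\ell$-connected \cite[Lemma~4.3]{KO}.

Fix $\#\in\{*,\ell\}$ and put $E_n=E_n^\#$. Connectedness and distance of cells refer to this graph. Let $\GG_M(w)$ be the closed ball of radius $M$, and $\GG(w)=\GG_6(w)$.

\begin{Def}
For $A\subseteq T_n$ let $\E_A(f)=\frac12\sum|f(u)-f(v)|^p$, the sum being over $(u,v)\in E_n\cap A^2$. Let $(f)_A$ be the mean of $f$ over $A$. Put
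\begin{align*}
\E_{M,m}&=\sup_w\inf\{\E_{T_{|w|+m}}(f)\mid f=1\text{ on }wT_m,\ f=0\text{ off }\GG_M(w)T_m\},\\
\sigma_m&=\sup_n\sup_{(w,v)\in E_n}\sup_f\frac{|(f)_{wT_m}-(f)_{vT_m}|^p}{\E_{\{w,v\}T_m}(f)}.
\end{align*}
We call $K$ \emph{$(p,\#)$-homogeneous} if $\sup_{m}\E_{M,m}\sigma_m<\infty$ for some $M\ge1$.
\end{Def}

For $\#=*$ this is exactly $p$-conductive homogeneity as defined in \cite[Definition~5.5]{KO}. The choice $\#=\ell$ disregards contacts at corners. This is appropriate for $p\le\dim_{AR}K$, where \cite{MS} also uses only pairs sharing a side. Proposition~\ref{compare} compares the two notions. Unless we say otherwise, all arguments apply to both.

We measure resistance by random sets. For a random subset $A$ of a finite set, let
\[
\|A\|=\Big(\sum_w\PP(w\in A)^q\Big)^{1/q}.
\]
This norm is subadditive under unions, and $\|AB\|=\|A\|\|B\|$ for independent $A\subseteq T_k$ and $B\subseteq T_m$. It is at most the supremum of its conditional values given any random variable. Conditioning on an event of probability $t$ multiplies it by at most $1/t$. For a collection $\Theta$ of subsets, the minimax theorem gives the usual duality with $p$-modulus (see \cite{ACFP}):
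\begin{equation}\label{minimax}
\min\{\|A\|\mid A\in\Theta\text{ a.s.}\}=\max_{\rho\ge0,\ \|\rho\|_p\le1}\ \min_{A\in\Theta}\sum_{w\in A}\rho(w).
\end{equation}
Constants $c,C>0$ depend only on the system, $\#$ and $p$, unless a subscript shows otherwise.

\section{Types, patterns and growth rates}\label{TYP}

A \emph{face} is a closed side or a vertex. A face $b$ of $Q_*$ is \emph{essential} if $f_w(gb)=Q_w\cap Q_v$ for some $g\in G$, some $n$ and some $(w,v)\in E_n$. Let $\F$ be the set of essential faces. They all meet $K$. For $\#=\ell$ they are the essential boundary segments of \cite{KO}.

\begin{Lem}\label{ess}
Let $b\in\F$ and $Q_w\cap b=f_w(b')$. If $b'$ is a side, or if $\#=*$ and $b'$ is a vertex lying in $K$, then $b'\in\F$.
\end{Lem}
\begin{proof}
After applying an element of $G$, we have $f_x(b)=Q_x\cap Q_y$ for an edge $(x,y)$. If $b$ is a side, the mirror image of the cell $xw$ is adjacent to it and meets it exactly in $f_{xw}(b')$. If $b$ is a vertex, use instead the descendant of $y$ that contains $f_x(b)$.
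\end{proof}

\begin{Def}
A \emph{type} is a subset of $\F$. A non-empty type is \emph{wide} if its faces have no common point. All other types are \emph{narrow}. A \emph{family} is a $G$-invariant set of types.

A \emph{marked cell} is a pair $(w,Y)$ of a cell and a type, called its \emph{label}. Its \emph{marked faces} are the $f_w(b)$ with $b\in Y$. A marked cell is declared either \emph{free} or \emph{solid}, and solid ones must have label $\F$. Two marked cells of the same level are \emph{adjacent} if one of the following holds.
\begin{itemize}
\item[(a)] They have a common marked side, they are mirror images in it (marks included), and they are both free or both solid.
\item[(b)] They have a common marked vertex.
\item[(c)] They have the same cell, one is solid, and the other is free with a wide label.
\end{itemize}
\end{Def}

The group $G$ and the maps $f_w$ act on marked cells geometrically and preserve adjacency.

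\begin{Def}
Let $\Y$ be a family. A \emph{$\Y$-net} is a connected set of marked cells whose free members have labels in $\Y$. A \emph{$\Y$-pattern} is a $\Y$-net without solid members. The \emph{type} $\partial P$ of a net $P$ is the set of $b\in\F$ that contain a marked face of some member. The net is \emph{wide} if $\partial P$ is wide, and \emph{full} if $\partial P=\F$. A \emph{hub} is a $G$-invariant full net.
\end{Def}

We write $\|P\|$ for the norm of the set of all cells of a random net, $P^\bullet$ for its set of solid cells, and $[P]_k$ for the set of level-$k$ ancestors of its cells. A connected set of cells may be regarded as an $\emptyset$-net or as an $\{\F\}$-pattern. By (P3) and Lemma~\ref{ess}, $T_n$ is full.

\begin{Def}
A family $\Y$ is \emph{closed} if it contains all subsets of its members and the type of every $\Y$-pattern of level $n\ge1$. The smallest closed family containing $\Z$ is denoted by $\gen\Z$. The family of all types is denoted by $\A$.
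\end{Def}

We shall see that it is enough to test level $n=1$. Minimising over random objects of level $n$, with $\min\emptyset=\infty$, define
\begin{align*}
e_n(\Y)&=\min\{\|P\|\mid P\text{ is a wide $\Y$-pattern}\},\\
e_n(Z;\Y)&=\min\{\|P\|\mid P\text{ is a $\Y$-pattern},\ \partial P\supseteq Z\},\\
\beta_n(Z;\Y)&=\min\{\|P^\bullet\|\mid P\text{ is a $\Y$-net},\ \partial P\supseteq Z\}.
\end{align*}
Put $\beta_n(\Y)=\beta_n(\F;\Y)$ and
\[
\kappa(\Y)=\limsup_{n\to\infty}e_n(\Y)^{1/n},\qquad\theta(\Y)=\limsup_{n\to\infty}\beta_n(\Y)^{1/n}.
\]
Finally put $e_n=e_n(\A)$, $\kappa=\kappa(\A)$, $R_n(Z)=e_n(Z;\A)=\beta_n(Z;\emptyset)$ and $R_n=R_n(\F)$. Thus $e_n$ and $R_n$ are the least norms of a random wide connected set and of a random full connected set of cells. Clearly $\kappa(\Y)\ge\kappa$ and $\beta_n(\Y)\le R_n$.

\begin{Def}
A closed family $\Y$ is \emph{critical} if $\kappa(\Y)=\kappa$. It is \emph{basic} if it is minimal among the critical families. A collection $\C$ of basic families \emph{spans} if $\theta(\gen\C)<\kappa$, where $\gen\C=\gen{\bigcup\C}$. A \emph{basis} is a spanning collection of which no proper subcollection spans.
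\end{Def}

Basic families exist because $\A$ is critical.

\section{Conductive homogeneity of $(J,G)$-s.s.\ systems}\label{RES}

We now state the results. Their proofs occupy Sections~\ref{FOL} to \ref{REM}.

\begin{Th}\label{main}
The set $K$ is $(p,\#)$-homogeneous if and only if every basic family belongs to a basis.
\end{Th}

\begin{Cor}\label{sabot}
If $\theta(\Y)<\kappa(\Y)$ for every closed family $\Y$, then $K$ is $(p,\#)$-homogeneous. If $\theta(\Y)>\kappa(\Y)$ for some closed family $\Y$, then it is not.
\end{Cor}

\begin{Prop}\label{compare}
{\rm(1)} If $E_n^*\ne E_n^\ell$ for some $n$ and $p\le\dim_{AR}K$, then $K$ is not $(p,*)$-homogeneous.

{\rm(2)} If there is no isolated contact point and $p>\dim_{AR}K$, then $K$ is $(p,*)$-homogeneous if and only if it is $(p,\ell)$-homogeneous.

{\rm(3)} If there is no isolated contact point and the hypothesis of {\rm\cite[Theorem~7.2]{KO}} holds, then $K$ is $(p,\ell)$-homogeneous for every $p\in(1,\infty)$.
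\end{Prop}

The hypothesis in (3) is recalled in Section~\ref{REM}. All the sufficient conditions of \cite{KO} are obtained by verifying it. So, in the absence of isolated contact points, (3) extends them to the whole range of $p$.

A \emph{framed carpet} is the self-similar set of a system with $J=4$ and $r=1/L$ that has the following properties. The $Q_s$ are squares of the $L\times L$ grid and include all those along the boundary. The $f_s$ and the elements of $G$ preserve the horizontal direction. There is no isolated contact point. Every picture described in the introduction gives such a system with $G$ trivial, the absence of isolated contact points following from \cite[Theorem~4.11]{KO}. Define $a\ge a'$ and the network as in the introduction. Its $p$-resistance is
\[
\Res_p=\Big(\min_h\sum_{s\in S}|dh(s)|^p\Big)^{-1},
\]
where $h$ is a function on the nodes that equals $0$ at the bottom and $1$ at the top, and $dh(s)$ is its increment along the edge $s$.

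\begin{Th}\label{framed}
A framed carpet is $(p,\ell)$-homogeneous if and only if $\Res_p<L^{p-1}/a$.
\end{Th}

In the examples, $t=1/(p-1)$. Conductances add in parallel, and $t$-th powers of resistances add in series. Since $\dim_{AR}K\le\dim_HK<2$, the two notions of homogeneity agree for $p\ge2$.

\begin{Ex}
Let $L=7$, and keep the frame and the rows $3$ and $5$. Then $\Res_2=4/7+3/2>7/4$. This carpet is not $2$-conductively homogeneous.
\end{Ex}

\begin{Ex}
Let $L=5$, and keep the frame and the middle row. The criterion becomes $3(3/5)^t+2(3/2)^t<5$. The left side is strictly convex in $t$, and it equals $5$ and is decreasing at $t=0$. Hence the carpet is $(p,\ell)$-homogeneous exactly for $p>p_0$, where $p_0\approx1.71$. For $p\le p_0$ the proof of Theorem~\ref{framed} gives $\kappa^p=5^{p-1}/3$. By \eqref{AR} below, $\dim_{AR}K=1+\log3/\log5\approx1.68$. So conductive homogeneity fails on the non-empty interval $(\dim_{AR}K,p_0]$ and holds above it.
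\end{Ex}

\begin{Ex}\label{question}
Let $L=15$, and keep the frame and row $8$. For $y=1$ and $y=8$, keep also the squares in column $i$ and row $y+j$ for
\[
(i,j)\in(\{5\}\times[1,4])\cup\{(6,4)\}\cup(\{7\}\times[2,4])\cup\{(8,2)\}\cup(\{9\}\times[2,6]).
\]
Then $a=3$. Apart from dead ends, consecutive full rows are joined in the network by three parallel chains, with $6$, $6$ and $8$ edges. The criterion becomes
\[
3\cdot5^{-t}+12\Big(\frac3{2+(3/4)^{1/t}}\Big)^t<15.
\]
This holds at $t=1$. As $t\downarrow0$ the left side is $15+t\log\big((3/2)^{12}/125\big)+O(t^2)$, and $(3/2)^{12}>125$. So this carpet is $2$-conductively homogeneous, but it is not $p$-conductively homogeneous for any sufficiently large $p$.

For $p>\dim_{AR}K$, conductive homogeneity is equivalent to the knight move condition \cite[Theorem~3.33]{Ki}, which involves no choice of a covering system. Hence question (ii) of \cite[Section~1]{CC} has a negative answer.
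\end{Ex}

\section{Folding and refinement}\label{FOL}

This section contains the two operations that relate different levels, and their first consequences.

\begin{Lem}\label{narrow}
Suppose that all labels of a pattern $P$ are narrow. Then the intersection $I$ of the polygon of a member with all its marked faces is non-empty and does not depend on the member. In particular, $P$ has at most six cells, and every face in $\partial P$ contains $I$.
\end{Lem}
\begin{proof}
Across an adjacency (a), the set $I$ lies in the mirror. Across an adjacency (b), it is the common vertex.
\end{proof}

Applied to $T_n$ for large $n$, the lemma shows that $\F$ is wide. The \emph{diameter} of a net means the Euclidean diameter of the union of its polygons, which is a connected set. By compactness, wide nets have diameter at least some $c_0>0$. Hence
\begin{equation}\label{long}
\#[P]_k\ge cr^{-k}
\end{equation}
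for every wide net $P$ of level at least $k$. Fix $k_0$ so that the right side is at least $7$ for $k\ge k_0$.

Let $P$ be a net of level $k+m$. Its \emph{fold} is the set
\[
\widehat P=\{gx\mid g\in G,\ f_wx\in P\text{ for some }w\in T_k\}
\]
of marked cells of level $m$. Let $D(x)$ be the component of $\widehat P$ containing $x$, and let $\Z(P)$ be the family of types of the components. Define $\pi(f_wx)$ to be the free marked cell $(w,\partial D(x))$.

\begin{Lem}[Folding]\label{fold}
{\rm(1)} The map $\pi$ sends adjacent members of $P$ to equal or adjacent marked cells. Thus $\pi(P)$ is a $\Z(P)$-pattern with set of cells $[P]_k$. Moreover $\partial\pi(P)\supseteq\partial P$.

{\rm(2)} If $\#[P]_k\ge7$, then $\widehat P$ has a wide component. More precisely, for each $w\in[P]_k$ there is a wide net $P_w$ all of whose members have the form $gx$ with $g\in G$, $f_vx\in P$ and $v\in\GG(w)$.
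\end{Lem}
\begin{proof}
(1) Let $f_wx$ and $f_vy$ be adjacent. If $w=v$, then $D(x)=D(y)$. Otherwise they have a common marked face inside $Q_w\cap Q_v$. So $(w,v)\in E_k$, and $Q_w\cap Q_v$ is marked in both images. If it is a vertex, the images satisfy (b). If it is a side, put $g=f_w^{-1}Rf_v$ as in (P2). Then $gy$ equals $x$ or has a marked vertex in common with $x$. Hence $D(x)=gD(y)$, and the images satisfy (a).

Suppose that a marked face of $f_wx$ lies in $b\in\F$, and write $Q_w\cap b=f_w(b')$. Then $b'\in\F$ by Lemma~\ref{ess}. So $b'\in\partial D(x)$ and $b\in\partial\pi(P)$.

(2) Starting from a member inside $w$, grow a subnet until it has exactly seven ancestors of level $k$. They lie in $\GG(w)$. By (1) and Lemma~\ref{narrow}, the fold of this subnet has a wide component.
\end{proof}

Part (1) with $k=1$ shows by induction that closedness need only be tested at level $1$. It also shows that if $\Y$ is closed, $m\ge1$ and $P$ is a $\Y$-pattern, then $\pi(P)$ is a $\Y$-pattern.

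\begin{Lem}[Refinement]\label{refine}
Let $P$ be a $\Z$-net of level $k$. For each $Z\in\Z$ let $P_Z$ be a $\Y$-net of level $m$ with $\partial P_Z\supseteq Z$. If $P$ has solid members, let $H$ be a $\Y$-hub of level $m$ that meets $P_Z$ for every wide $Z\in\Z$. Then one can replace each free member $(w,Z)$ by a copy $f_wgP_{Z'}$ with $g\in G$ and $gZ'=Z$, and each solid member $(w,\F)$ by $f_wH$, so that the union is a $\Y$-net whose type contains $\partial P$.
\end{Lem}
\begin{proof}
Make the choices along a spanning tree of $P$. Across an adjacency (a), take the mirror image of the net already chosen. That net has a marked face in the mirror, so it is joined to its image. Across (b) or (c), take any copy of the required form. In case (b) the two nets have a common marked vertex. In case (c) they meet, because $H$ is $G$-invariant. Finally, each marked face of a member of $P$ contains a marked face of the net replacing it.
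\end{proof}

In particular, if $A$ is a connected set of cells and $H$ is a hub, then $AH=\bigcup_{w\in A}f_wH$ is a net.

\begin{Lem}\label{growth}
{\rm(1)} If $P$ is a random wide $\Y$-pattern of level $k+m$ and $k\ge k_0$, then $\|P\|\ge c\|[P]_k\|e_m(\Y)$.

{\rm(2)} If $\Y$ is closed, then $e_n(\Y)^{1/n}\to\kappa(\Y)$ and $e_n(\Y)\le C\kappa(\Y)^n$.

{\rm(3)} We have $e_{n+k}\le N^{k/q}e_n$, $R_n\ge c\kappa^n$ and $\kappa^p\ge(Nr^p)^{-1}$. In particular $\kappa>r^{1/p}$.
\end{Lem}
\begin{proof}
(1) Condition on $w\in[P]_k$ and use the pattern $P_w$ of Lemma~\ref{fold}. This gives
\[
\PP(w\in[P]_k)\,e_m(\Y)\le\#G\sum_{v\in\GG(w)}\|P\cap vT_m\|.
\]
Take $q$-th powers and sum over $w$.

(2) By (1), $e_{k+m}(\Y)\ge c\,e_k(\Y)e_m(\Y)$ for $k\ge k_0$ and $m\ge1$. Apply Fekete's lemma.

(3) The first inequality follows by replacing $A$ with $AT_k$. Refinement gives $R_{k+n}\le\#G\,R_kR_n$, and $e_n\le R_n$. Hence $\kappa^n\le\#G\,R_n$. By \eqref{long} and H\"older's inequality, $cr^{-n}\le N^{n/p}e_n$. Finally $\kappa^p\ge r^{2-p}>r$.
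\end{proof}

\begin{Lem}\label{dich}
There are $a_k\to\infty$ with the following property. Let $\Y$ be critical, $k\ge k_0$ and $n\ge1$. Then either
\[
e_{k+n}(\Y)\ge a_k\kappa^ke_n(\Y),
\]
or there is a basic family $\Y'\subseteq\Y$ such that $e_n(Z;\Y)\le C_ke_{k+n}(\Y)$ for all $Z\in\Y'$.
\end{Lem}
\begin{proof}
Take an optimal random wide $\Y$-pattern $P$ of level $k+n$. Condition on a value $\Z$ of $\Z(P)$ that has probability at least $c$. If $\gen\Z$ is not critical, then $\|[P]_k\|\ge e_k(\gen\Z)$. The first alternative now follows from Lemma~\ref{growth}(1),(2), since there are finitely many families.

Otherwise $\gen\Z$ contains a basic family. The components of $\widehat P$ show that $e_n(Z;\Y)\le C_ke_{k+n}(\Y)$ for $Z\in\Z$. If such a bound holds on a family, then it holds, with a further factor $C$, for the type of any level-$1$ pattern of that family. Indeed, refine that pattern to level $1+n$ and apply $\pi$ to return to level $n$. A bounded number of these steps produces $\gen\Z$.
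\end{proof}

\begin{Prop}\label{good}
{\rm(1)} If $\Y$ is basic, then $e_n(Z;\Y)\le C\kappa^n$ for all $Z\in\Y$ and $n\ge1$.

{\rm(2)} There is $j_0$ such that, for every collection $\C$ of basic families, every family $\V$, every $Z\in\gen\C$ and every $n\ge1$,
\[
\beta_{j_0+n}(Z;\V)\le C\max_{Z'\in\bigcup\C}\beta_n(Z';\V).
\]
Moreover, $\beta_n(Z';\V)=0$ if $Z'$ belongs to a basic family contained in $\V$.
\end{Prop}
\begin{proof}
(1) Put $u_n=\kappa^{-n}e_n(\Y)$ and $v_n=\kappa^{-n}\max_{Z\in\Y}e_n(Z;\Y)$. Then $0<u_n\le C$. Refinement gives $e_{k+n}(\Y)\le Cv_n\kappa^ne_k(\Y)$, and iterating this yields $v_n\ge c$. Since $\Y$ is basic, Lemma~\ref{dich} says that
\[
u_{n+k}\ge a_ku_n\qquad\text{or}\qquad v_n\le C_ku_{n+k}.
\]
For a $k$ with $a_k\ge2$ we get $u_{n+k}\ge\min(2u_n,c/C_k)$, so $\inf u_n>0$. Now take $k$ with $a_k\inf u_n>\sup u_n$. The first alternative is then impossible, so $v_n$ is bounded.

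(2) Let $\Z=\bigcup\C$, and let $\Z_j$ consist of the subsets of types of $\Z$-patterns of level $j$. By (1), $\Z\subseteq\Z_1$. By refinement, $\Z_j\subseteq\Z_{j+1}$, and $\Z_{j+1}$ contains the type of each level-$1$ $\Z_j$-pattern. So the sequence is eventually constant, and its limit is closed and contains $\gen\C$. For $Z\in\gen\C$, refine a $\Z$-pattern of level $j_0$ whose type contains $Z$. The last assertion follows from (1).
\end{proof}

\section{Hubs and conductive homogeneity}\label{HUB}

We next show that wide nets can be joined cheaply, and use this to restate conductive homogeneity. Fix $\tau_0$ with $r^{1/p}<\tau_0<\kappa$.

\begin{Lem}\label{hub}
Let $\Y$ be a family, $\tau\in[\tau_0,\kappa]$ and $V\ge1$. Suppose that $\beta_j(\Y)\le V\tau^j$ for $1\le j\le n$. Then, for any wide $\Y$-nets $P_1,\dots,P_s$ of level $n$, there is a random $\Y$-hub $H$ that meets all of them and satisfies
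\[
\|H^\bullet\|\le C(s+1)V\tau^n.
\]
\end{Lem}
\begin{proof}
Write $\beta_m=\beta_m(\Y)$. Let $d_m$ be the least number such that any two wide $\Y$-nets of level $m$ are both met by a random $\Y$-net $X$ with $\|X^\bullet\|\le d_m$. By Lemma~\ref{narrow}, a wide net has a member that is solid or has a wide label. So $d_m\le N^{m/q}$.

Let $F$ be an optimal random full net of level $m$. Given $F$, join it to each $gF$ and to each of $s$ prescribed wide nets. Take all $G$-images of the result. This gives a hub $H\supseteq F$ that meets the $s$ nets, with
\begin{equation}\label{hubcost}
\|H^\bullet\|\le C(\beta_m+(s+1)d_m).
\end{equation}
It remains to bound $d_m$.

Let $P,P'$ be wide nets of level $k+m$, where $k\ge k_0$. Refine the $\{\F\}$-pattern $T_k$ by $F$. We obtain a net $X$ that contains a copy $f_vg_vF$ for every $v\in T_k$, and $\|X^\bullet\|\le C_k\beta_m$. Choose $w$ uniformly in $[P]_k$, independently of $F$. Let $H\supseteq F$ be a hub meeting $P_w$, as in \eqref{hubcost}. Then $\GG(w)H$ meets both $X$ and $P$. The sets $\GG(w)$ have bounded overlap, so by \eqref{long} the solid cells of $\GG(w)H$ have norm at most
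\[
C(\#[P]_k)^{1/q-1}(\beta_m+d_m)\le Cr^{k/p}(\beta_m+d_m).
\]
Doing the same for $P'$, we get $d_{k+m}\le C_k\beta_m+Cr^{k/p}d_m$. Fix $k$ with $Cr^{k/p}\le\tau_0^k/2$. Induction gives $d_m\le CV\tau^m$ for $m\le n$.
\end{proof}

\begin{Lem}\label{step}
Let $\Y,\tau,V,n$ be as in Lemma~\ref{hub} and let $\W$ be a family. For $Z\in\W$ let $P_Z$ be a random $\Y$-net of level $n$ with $\partial P_Z\supseteq Z$. Then, for each $k$, there is a random full $\Y$-net of level $k+n$ whose solid cells lie in
\[
X\cup T_k\bigcup_{g\in G,\,Z\in\W}g(P_Z^\bullet),\qquad\text{where}\quad\|X\|\le C_*\beta_k(\W)V\tau^n.
\]
The constant $C_*$ does not depend on $k,n,\tau,V$. In particular,
\begin{equation}\label{stepeq}
\beta_{k+n}(\Y)\le C_*\beta_k(\W)V\tau^n+C_k\max_{Z\in\W}\beta_n(Z;\Y).
\end{equation}
\end{Lem}
\begin{proof}
Given the $P_Z$, take a hub $H$ meeting those with $Z$ wide, by Lemma~\ref{hub}. Take an independent optimal full $\W$-net $P$ of level $k$. Apply Lemma~\ref{refine} and put $X=P^\bullet H^\bullet$.
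\end{proof}

\begin{Lem}\label{span}
A collection $\C$ of basic families spans if and only if $\inf_{n\ge1}\kappa^{-n}\beta_n(\gen\C)=0$. The empty collection does not span.
\end{Lem}
\begin{proof}
Let $\W=\gen\C$ and suppose that the infimum is zero. Choose $k$ and $\tau\in[\tau_0,\kappa)$ with $C_*\beta_k(\W)\le\tau^k$. For $\Y=\W$ and $n>j_0$, the last term of \eqref{stepeq} vanishes by Proposition~\ref{good}(2). Choose $V\ge1$ so that $\beta_n(\W)\le V\tau^n$ for $n\le k+j_0$. By induction this holds for all $n$, so $\theta(\W)<\kappa$. The converse is clear. Finally $\beta_n(\emptyset)=R_n\ge c\kappa^n$.
\end{proof}

\begin{Prop}\label{restate}
The set $K$ is $(p,\#)$-homogeneous if and only if $\sup_nR_n/e_n<\infty$. This holds if and only if $R_n\le C\kappa^n$ and $e_n\ge c\kappa^n$ for all $n$.
\end{Prop}
\begin{proof}
The second equivalence follows from $e_n\le C\kappa^n$ and $R_n\ge c\kappa^n$. For the first we use two elementary facts. If $A$ is a random connected set, H\"older's inequality bounds the expected oscillation of $f$ on $A$ by $C\|A\|\E(f)^{1/p}$. If $\rho\ge0$, let $d_\rho(\cdot,U)$ be zero on $U$ and, elsewhere, the least $\rho$-weight of a path to $U$. This function has energy at most $C\|\rho\|_p^p$.

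\smallskip\noindent{\bf Claim 1.} $\E_{6,m}\le Ce_m^{-p}$, and $\E_{M,m}\ge c_Me_m^{-p}$ for every $M$.

By \eqref{minimax} there is $\rho$ on $T_m$ with $\|\rho\|_p\le1$ that gives weight at least $e_m$ to each wide connected set. Put $\tilde\rho(vu)=\sum_g\rho(g(u))$ for $v\in\GG(w)$, and $\tilde\rho=0$ elsewhere. By Lemma~\ref{fold}(2), a path from $wT_m$ to the complement of $\GG(w)T_m$ has $\tilde\rho$-weight at least $e_m$. The test function $(1-d_{\tilde\rho}(\cdot,wT_m)/e_m)_+$ gives the first bound.

For the second, choose $k$ so large that every wide set $A$ of level $k+m$ leaves $\GG_M(w)T_m$ for each $w\in[A]_k$. Among the minimisers for the cells $w\in T_k$, at least one has oscillation at least $1$ on $A$. Hence $1\le C_k\,e_{k+m}\E_{M,m}^{1/p}$. Now use $e_{k+m}\le N^{k/q}e_m$.

\smallskip\noindent{\bf Claim 2.} $R_m\le C\sigma_m^{1/p}$.

Let $\rho\ge0$ on $T_m$ with $\|\rho\|_p\le1$. For $b\in\F$, let $\delta_b(u)$ be the least weight of a path from $u$ whose type contains $b$. After applying an element of $G$, suppose that $f_w(b)=Q_w\cap Q_v$ for an edge $(w,v)$. Transplant $\rho$ to $wT_m$, extend it by zero, and test $\sigma_m$ with $d_\rho(\cdot,vT_m)$ on $\{w,v\}T_m$. This gives $(\delta_b)_{T_m}\le C\sigma_m^{1/p}$. So some $u$ satisfies $\sum_b\delta_b(u)\le C\sigma_m^{1/p}$. The union of the corresponding paths is full, and \eqref{minimax} proves the claim.

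\smallskip\noindent{\bf Claim 3.} If $R_n\le C\kappa^n$ for all $n$, then $\sigma_m\le C\kappa^{mp}$.

Put $H_0=T_0$. Given $H_{j-1}$, let $H_j$ be an $\emptyset$-hub of level $j$ meeting $T_1H_{j-1}$. By Lemma~\ref{hub} we may take $\|H_j\|\le C\kappa^j$, with $C$ independent of $j$. For $u\in T_m$ the set
\begin{equation}\label{chain}
A(u)=\bigcup_{j=1}^m[u]_{m-j}(H_j\cup T_1H_{j-1})
\end{equation}
is connected and contains $u$ and $H_m$. If $u$ is uniform and independent of the hubs, then
\[
\|A(u)\|\le C\sum_{j=1}^mN^{-(m-j)/p}\kappa^j\le C\kappa^m,
\]
because $N\kappa^p>1$. For $(w,v)\in E_n$ the set $\{w,v\}A(u)$ is connected and contains $wu$ and $vu$. The oscillation bound proves the claim.

\smallskip
Claims 1 and 2 show that homogeneity implies $R_m\le Ce_m$. Claims 1 and 3 give the converse.
\end{proof}

Claim 1 gives $\lim_m\E_{M,m}^{1/m}=\kappa^{-p}$ for $M\ge6$. For $\#=*$, this limit is less than $1$ exactly when $p>\dim_{AR}K$, by \cite[Theorem~5.3]{KO}. Thus, for $\#=*$,
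\begin{equation}\label{AR}
\kappa>1\iff p>\dim_{AR}K.
\end{equation}

\section{Proof of Theorem~\ref{main}: sufficiency}\label{SUF}

Assume that every basic family belongs to a basis. We verify the two bounds of Proposition~\ref{restate}.

\smallskip\noindent{\bf The upper bound.} Let $\W$ be generated by a basis. Proposition~\ref{good} gives $R_n(Z)\le C\kappa^n$ for $Z\in\W$. Fix $k$ with $C_*\beta_k(\W)\le\kappa^k/2$, and let $V_n=\max_{0\le j\le n}\kappa^{-j}R_j$. By \eqref{stepeq} with $\Y=\emptyset$ and $\tau=\kappa$,
\[
\kappa^{-k-n}R_{k+n}\le\tfrac12V_n+C_k.
\]
Hence $V_n$ is bounded, that is, $R_n\le C\kappa^n$.

\smallskip\noindent{\bf The lower bound.} Let $\Y$ be basic and put $x_n=\max_{Z\in\Y}R_n(Z)$. We first show that $x_n\ge c\kappa^n$. Choose a basis $\C\cup\{\Y\}$ with $\Y\notin\C$, and put $\V=\gen\C$ and $\W=\gen{\C\cup\{\Y\}}$. Since $\C$ does not span, Lemma~\ref{span} gives $\beta_n(\V)\ge c\kappa^n$. Also $\beta_n(\V)\le R_n\le C\kappa^n$. By Proposition~\ref{good}(2), $\beta_{j_0+n}(Z;\V)\le Cx_n$ for $Z\in\W$. So \eqref{stepeq} gives
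\[
c\kappa^{k+j_0+n}\le\beta_{k+j_0+n}(\V)\le C\beta_k(\W)\kappa^{j_0+n}+C_kx_n.
\]
Since $\theta(\W)<\kappa$, the first term on the right is at most half of the left side for some fixed $k$. Therefore $x_n\ge c\kappa^n$.

Now apply Lemma~\ref{dich} to $\A$, with $k$ such that $a_k\ge2$. In its second alternative, the bound just proved applies to $\Y'$. So $u_n=\kappa^{-n}e_n$ satisfies $u_{n+k}\ge\min(2u_n,c)$, and $\inf u_n>0$. \qed

\section{Proof of Theorem~\ref{main}: necessity}\label{NEC}

Throughout this section $K$ is $(p,\#)$-homogeneous, so that $c\kappa^n\le e_n\le R_n\le C\kappa^n$.

By Lemma~\ref{growth}(1), the level-$j$ projection of an optimal random full set of any level $n\ge j$ has norm at most $C\kappa^j$. It is full by Lemmas~\ref{ess} and \ref{fold}. Passing to a diagonal limit of the laws, we obtain random full connected sets $A_n\subseteq T_n$ with
\[
[A_{n+1}]_n=A_n\qquad\text{and}\qquad\|A_n\|\le C\kappa^n.
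\]
Let $\Sigma=S^{\mathbb N}$. The first lemma says that a single point of the limit set carries no resistance on this scale.

\begin{Lem}\label{point}
Let $\omega\in\Sigma$ be a random word, defined on some event, such that $[\omega]_n\in A_n$ for all $n$. Then $\kappa^{-j}\|\{[\omega]_j\}\|\to0$, where the set is taken to be empty off that event.
\end{Lem}
\begin{proof}
Let $x\in K$ be the point with address $\omega$, and let $\Delta$ be the diameter of $Q_*$. For $j<n$, let $A_n^j$ consist of the cells of $A_n$ whose polygons lie in the annulus $\{y\mid\Delta r^j\le|y-x|\le13\Delta r^j\}$. Each cell belongs to a bounded number of these sets. Since $q\ge1$, it follows that
\[
\sum_j\|A_n^j\|^q\le C\|A_n\|^q.
\]
For $j$ larger than a constant, $A_n$ crosses the annulus. Then $A_n^j$ contains a connected set with at least seven ancestors of level $j$, all within distance $Cr^j$ of $x$. Its fold has a wide component. As in Lemma~\ref{growth}(1), we get $\|A_n^j\|\ge c\|\{[\omega]_j\}\|e_{n-j}$. Letting $n\to\infty$ shows that $\sum_j(\kappa^{-j}\|\{[\omega]_j\}\|)^q<\infty$.
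\end{proof}

\begin{Def}
For a closed family $\W$, let $B=B(\W)$ be the set of words all of whose non-empty subwords (blocks of consecutive letters) are cells of wide $\W$-patterns. Let $R_n^B(Z)$ be the minimum of $\|A\cap B\|$ over random connected sets $A\subseteq T_n$ with $\partial A\supseteq Z$. Put
\[
\N(\W)=\{Z\mid\inf_{n\ge1}\kappa^{-n}R_n^B(Z)=0\}.
\]
\end{Def}

The set $B$ is closed under taking subwords, and it is $G$-invariant by (P1). If $\W'\subseteq\W$, then $\N(\W)\subseteq\N(\W')$.

\begin{Lem}\label{prune}
If a wide $\W$-pattern $P$ is minimal under inclusion, then all its cells belong to $B(\W)$.
\end{Lem}
\begin{proof}
Write the level of $P$ as $k+m$ with $m\ge1$. It suffices to show that every component $D(x)$ of the fold is wide. Then every suffix of a cell of $P$ is a cell of a wide $\W$-pattern, and so are its prefixes, by Lemma~\ref{fold}(1).

Suppose not, and let $P'$ be a component of the set of members $f_wx$ with $D(x)$ narrow. Let $I$ be the set given by Lemma~\ref{narrow} for $\pi(P')$. Every face in $\partial P'$ contains $I$, so $P'\ne P$. Let $f_wx\in P'$ be adjacent to $f_vy\in P\setminus P'$. Then $D(y)$ is wide. By the proof of Lemma~\ref{fold}, $Q_w\cap Q_v$ is a vertex $z$ that is marked in $f_vy$ and in $\pi(f_wx)$. Hence $I=\{z\}$.

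Thus all neighbours of $P'$ in $P$ have the marked vertex $z$. They are therefore mutually adjacent, and each of them accounts for all the faces in $\partial P'$. So $P\setminus P'$ is a pattern of the same type as $P$, which contradicts minimality.
\end{proof}

\begin{Lem}\label{null}
Let $\W$ be closed and $\N=\N(\W)$.

{\rm(1)} The family $\N$ is closed.

{\rm(2)} If all members of a spanning collection are contained in $\N$, then $\N=\A$.

{\rm(3)} The family $\N$ contains no critical subfamily of $\W$.
\end{Lem}
\begin{proof}
Refining by a full set gives $R^B_{n+m}(Z)\le C\kappa^mR_n^B(Z)$, because $B$ contains the prefixes of its words. So $\kappa^{-n}R_n^B(Z)\to0$ for $Z\in\N$.

(1) If $P$ is an $\N$-pattern of level $k$, refinement gives $R^B_{k+n}(\partial P)\le C_k\max_{Z\in\N}R_n^B(Z)$, because $B$ contains the suffixes of its words.

(2) Let $\V\subseteq\N$ be generated by the spanning collection. Lemma~\ref{step} gives
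\[
R^B_{k+n}(\F)\le C\beta_k(\V)\kappa^n+C_k\max_{Z\in\V}R_n^B(Z).
\]
Divide by $\kappa^{k+n}$. Let $n\to\infty$ and then $k\to\infty$.

(3) Let $\Y\subseteq\W$ be critical. Fix $m\ge1$ and put $x=\max_{Z\in\Y}R_m^B(Z)$. Fix also an integer $t\ge1$. For $1\le j\le t$, take a random minimal wide $\Y$-pattern of level $jm$ and norm at most $C\kappa^{jm}$. Refine it by independent minimisers for the $R_m^B(Z)$. Refine the result by an independent optimal full set of level $(t-j)m$. This gives a random wide connected set $X_j$ of level $(t+1)m$.

Cut words into blocks of length $m$. By Lemma~\ref{prune}, the first $j$ blocks of a cell of $X_j$ belong to $B$. The cells of $X_j$ whose next block also belongs to $B$ have norm at most $C\kappa^{tm}x$. The other cells have norm at most $C\kappa^{tm}N^m$, and their first block outside $B$ is block $j+1$. For different $j$ these latter parts therefore have disjoint supports. Choosing $j$ uniformly, we obtain
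\[
c\kappa^{(t+1)m}\le e_{(t+1)m}\le C\kappa^{tm}(x+N^mt^{-1/p}).
\]
Letting $t\to\infty$ gives $x\ge c\kappa^m$ for every $m$. Hence $\Y\not\subseteq\N$.
\end{proof}

The next proposition is the main step, and it is where the strict inequality $Nr^2<1$ is needed.

\begin{Prop}\label{absorb}
If $\W$ is closed and $\N(\W)$ is not critical, then $\kappa^{-j}\beta_j(\W)\to0$.
\end{Prop}
\begin{proof}
Write $B=B(\W)$ and $\N=\N(\W)$, and fix $\ep>0$. We shall replace most of $A_j$ by free patterns.

\smallskip\noindent{\bf Step 1.} There is $k$ such that every random wide connected set $A$ of level $k+m$, $m\ge1$, satisfies
\begin{equation}\label{local}
\kappa^{k+m}\le\ep\|A\|+C_\ep\|A\cap T_kB\|.
\end{equation}
To see this, condition on a value $\Z$ of $\Z(A)$ that has probability at least $c$. If $\Z\subseteq\N$, then $\|A\|\ge c\,e_k(\N)e_m$. This exceeds $\ep^{-1}\kappa^{k+m}$ for large $k$, since $\kappa(\N)>\kappa$. Otherwise the fold has a component of a fixed type $Z\notin\N$. In that case $c\kappa^m\le R_m^B(Z)\le C_k\|A\cap T_kB\|$.

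\smallskip\noindent{\bf Step 2.} Given $i<j$, call $w\in T_j$ \emph{far} if $\GG(w)\cap T_iB=\emptyset$. We claim that there is $i$ such that, for all large $j$,
\begin{equation}\label{far}
\|\{w\in A_j\mid w\text{ is far}\}\|\le C\ep\kappa^j.
\end{equation}
Let $\nu_n$ be a measure on $\Sigma$ that gives the cylinder $u\Sigma$ the mass $(\kappa^{-n}\PP(u\in A_n))^q$ for $u\in T_n$. The total masses are bounded. Let $\nu$ be a subsequential weak limit. Let $\Omega_i$ be the closed set of $\omega$ such that $\omega_{i+1}\cdots\omega_n\in B$ for all $n>i$. These sets increase with $i$. Put $\Omega=\bigcup_i\Omega_i$.

For $w\in T_j$, condition on $w\in A_j$ and apply \eqref{local} to the wide set $(A_n)_w$ of Lemma~\ref{fold}(2). This gives
\[
\kappa^{n-j}\PP(w\in A_j)\le\#G\sum_{v\in\GG(w)}\big(\ep\|A_n\cap vT_{n-j}\|+C_\ep\|A_n\cap vT_kB\|\big).
\]
Divide by $\kappa^n$ and let $n\to\infty$ along the subsequence. The unions of cylinders over $vT_kB\cap T_n$ are clopen and decrease to $v\Sigma\cap\Omega_{j+k}$. Hence
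\[
\kappa^{-j}\PP(w\in A_j)\le\#G\sum_{v\in\GG(w)}\big(\ep\,\nu(v\Sigma)^{1/q}+C_\ep\,\nu(v\Sigma\cap\Omega)^{1/q}\big).
\]
If $w$ is far, all these cylinders miss $\Omega_i$. So the left side of \eqref{far} is at most $C\kappa^j(\ep+C_\ep\nu(\Omega\setminus\Omega_i)^{1/q})$. A large $i$ gives \eqref{far}. We fix this $i$.

\smallskip\noindent{\bf Step 3.} Call a $\W$-pattern \emph{long} if its diameter is at least $c_0r^i$. For $j>i$, every cell of $T_iB\cap T_j$ is a cell of a long pattern. Take $l>i$ so large that long patterns of level $j\ge l$ have at least seven ancestors of level $l$.

Draw a square grid of mesh $c_0r^i/2$, translated uniformly at random and independently of $(A_n)$. Let $\Lambda$ be the set of $v\in T_l$ such that $Q_v$ meets a grid line. Then
\[
\PP(v\in\Lambda)\le Cr^{l-i},
\]
and every long pattern has an ancestor in $\Lambda$. For $v\in T_l$ and $j\ge l$, let the \emph{cluster} $F_j^v$ be the set of all cells of those long patterns $P$ of level $j$ with $v\in[P]_l$. By Lemma~\ref{fold}, $[F^v_{j+1}]_j\subseteq F_j^v$. Every cell that is not far lies within distance $6$ of some $F_j^v$ with $v\in\Lambda$.

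For $v,v'\in T_l$, let $X_j^{v,v'}$ be the set of cells of $A_j$ within distance $7$ of both $F_j^v$ and $F_j^{v'}$. These sets project into each other. If they are non-empty for all $j\ge l$, let $\omega^{v,v'}$ be the lexicographically first infinite word whose prefixes lie in them; it exists by K\"onig's lemma. Otherwise they are eventually empty. Let $\mathcal G_j$ be the event that $\omega^{v,v'}$ is defined for every pair with $X_j^{v,v'}\ne\emptyset$. Then $\PP(\mathcal G_j)\to1$. In the same way, choose for each $b\in\F$ a word $\omega^b$ such that $[\omega^b]_j\in A_j$ and $b\in\partial\{[\omega^b]_j\}$ for all $j$.

Call the cells $[\omega^{v,v'}]_j$ and $[\omega^b]_j$ \emph{selected}. Their number is bounded independently of $j$. By Lemma~\ref{point}, the set of selected cells has norm $o(\kappa^j)$.

\smallskip\noindent{\bf Step 4.} Condition on $\mathcal G_j$, with $j$ so large that this at most doubles norms. Consider the graph whose nodes are the far cells of $A_j$, the cells $[\omega^b]_j$, and those $v\in\Lambda$ whose cluster is within distance $7$ of $A_j$. Join two cells if they are adjacent. Join a cell to $v$ if it is within distance $7$ of $F_j^v$. Join $v$ to $v'$ if $X_j^{v,v'}\neq\emptyset$. This graph is connected because $A_j$ is. Choose simple paths in it from one of the cells $[\omega^b]_j$ to each of the others.

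We turn these paths into a full $\W$-net. Make solid every cell within distance $13$ of a selected cell or of a far cell of $A_j$. Each passage through a node $v$ has two ports, each of which is a far or selected cell within distance $7$ of $F_j^v$. For a step from $v$ to $v'$ the port is $[\omega^{v,v'}]_j$. For each port, add a long pattern $P$ with $v\in[P]_l$ that has a cell within distance $7$ of the port. By Lemma~\ref{narrow}, $P$ has a member with a wide label within distance $13$ of the port. So $P$ is joined to the port through solid cells and an adjacency (c).

At most $2\#\F$ patterns $P$ have been added for each $v$. By Lemma~\ref{hub} there is a random $\W$-hub $H_v$ of level $j-l$ that meets the corresponding nets $P_v$, and $H_v^\bullet$ has conditional norm at most $C\kappa^{j-l}$. Adding $\GG(v)H_v$ joins these patterns to each other. The result is a full $\W$-net.

The solid cells contributed by the hubs have norm at most
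\[
Cr^{l-i}N^{l/q}\kappa^{j-l}\le Cr^{-i}(Nr^2)^l\kappa^j,
\]
where we used $\kappa^{-1}\le N^{1/p}r$. Together with \eqref{far} this gives
\[
\limsup_{j\to\infty}\kappa^{-j}\beta_j(\W)\le C\ep+Cr^{-i}(Nr^2)^l.
\]
Let $l\to\infty$ and then $\ep\to0$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
Let $\Y$ be basic, and let $\C$ be the collection of basic families contained in $\N(\Y)$. By Lemma~\ref{null}(3), $\Y\not\subseteq\N(\Y)$. By Lemma~\ref{null}(2), $\C$ therefore does not span.

Put $\W=\gen{\C\cup\{\Y\}}$. Suppose that $\N(\W)$ is critical. Then it contains a basic family $\Y'$. Since $\N(\W)\subseteq\N(\Y)$, we have $\Y'\in\C$, and so $\Y'\subseteq\W$. This contradicts Lemma~\ref{null}(3). Hence $\N(\W)$ is not critical. By Proposition~\ref{absorb} and Lemma~\ref{span}, $\C\cup\{\Y\}$ spans. Any minimal spanning subcollection of it is a basis, and it contains $\Y$ because $\C$ does not span.
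\end{proof}

\section{Proofs of Corollary~\ref{sabot}, Proposition~\ref{compare} and Theorem~\ref{framed}}\label{REM}

\begin{proof}[Proof of Corollary~\ref{sabot}]
Under the first hypothesis, each basic family is a basis by itself. For the second statement, homogeneity implies $\beta_n(\Y)\le R_n\le C\kappa^n$. Hence $\theta(\Y)\le\kappa\le\kappa(\Y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{compare}]
(1) For $\#=*$ the set $\F$ contains a vertex. Only one cell of each level contains it, so its address $\omega$ satisfies $[\omega]_n\in A_n$ surely. If $K$ is $(p,*)$-homogeneous, Lemma~\ref{point} gives $\kappa>1$. Now use \eqref{AR}.

(2) We indicate the choice of $\#$ by a superscript. For an $E_n^*$-connected set $A$, let $A^+$ consist of the cells $u$ such that $K_u$ meets $K(A)=\bigcup_{w\in A}K_w$. Then $\|A^+\|\le C\|A\|$. The set $A^+$ is $E_n^\ell$-connected, because there is no isolated contact point.

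If $K(A)$ meets an essential side $b$ at a point $x$, then some cell of $A^+$ has a side in $b$. This is clear if $x$ is a vertex of $Q_*$. Otherwise we may suppose that $f_y(b)=Q_y\cap Q_{y'}$. The cells of level $|y|+n$ containing $f_y(x)$ are descendants of $y$ or $y'$. Both kinds occur, and these cells are connected through sides. So two of them share a side inside $f_y(b)$.

It follows that $R_n^\ell\le CR_n^*$. Folding $A^+$ also gives
\[
e_n^*\le e_n^\ell\le Ce^*_{n+k_0}\le Ce_n^*.
\]
So $\kappa$ does not depend on $\#$, and $(p,*)$-homogeneity implies $(p,\ell)$-homogeneity. Conversely, suppose that $K$ is $(p,\ell)$-homogeneous and $\kappa>1$. For each fixed $u$, the set \eqref{chain} has norm at most $C\sum_{j\le m}\kappa^j\le C\kappa^m$. Take its union over the cells $u$ containing the essential vertices, together with $H_m$. This gives $R_m^*\le C\kappa^m$.

(3) The hypothesis and the counting estimates in the proof of \cite[Theorem~7.2]{KO} provide $M$ and $C$ with the following property, in which $\GG_M$ refers to $\#=*$. For all $w$ and $m$ there are sets $\mathcal H(u)\subseteq T_m$, indexed by $u\in\GG_M(w)T_m$. Each has at most $C$ elements, and each cell lies in at most $C$ of them. If $\gamma$ is an $E^\ell$-path crossing from $wT_m$ to the complement of $\GG_M(w)T_m$, then the union of the sets $\mathcal H(u)$ along $\gamma$ contains an $E^*$-connected set $A$ such that $K(A)$ meets every essential side.

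For a fixed large $k$, every wide $E^\ell$-connected set of level $k+m$ contains such a path for some $w\in T_k$. Passing to $A^+$ gives $R_m^\ell\le Ce^\ell_{k+m}\le Ce_m^\ell$ for every $p$. Apply Proposition~\ref{restate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{framed}]
Here $\#=\ell$ and $\F$ consists of the four sides. Let $Y_h=\{\text{left},\text{right}\}$ and $Y_v=\{\text{top},\text{bottom}\}$. Let $\Y_h$ and $\Y_v$ be the families of their subsets. Both are closed. We have $2\le a'\le a<L$.

\smallskip\noindent{\bf Claim 1.} $\kappa(\Y_h)^p=L^{p-1}/a$ and $\kappa(\Y_v)^p=L^{p-1}/a'$. Every basic family is one of $\Y_h$, $\Y_v$ and $\A$.

There are $a^n$ full rows of level $n$. A uniformly chosen one has norm $(L^{p-1}/a)^{n/p}$. All labels of a pattern lie in one $G$-orbit. So a wide pattern whose labels differ from $\F$ has labels that contain $Y_h$ or $Y_v$, say $Y_h$. If they equal $Y_h$, the pattern is a full row. Otherwise its marked horizontal sides lie on one line, and it runs along this line from the left side to the right side. If the line first appears in the grid of level $k\ge1$, then it lies inside a full row of level $k-1$. So at most $2+\sum_{k\le n}La^{k-1}\le Ca^n$ lines occur.

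Thus all these patterns lie in one set of at most $Ca^nL^n$ cells, and each has at least $L^n$ cells. By H\"older's inequality, a random one has norm at least $c(L^{p-1}/a)^{n/p}$. This gives the two rates. It also shows that a critical family other than $\A$ contains $\Y_h$ or $\Y_v$ as a critical subfamily.

\smallskip\noindent{\bf Claim 2.} $\theta(\Y_h)^p=\Res_p$.

Let $h$ be the minimiser in the definition of $\Res_p$. It is unique, so $h\circ g$ equals $h$ or $1-h$ for each $g\in G$. Define $h_n$ on the horizontal sides of level $n$ inductively, by inserting in each cell the affine image of $h$ that matches the values on its top and bottom. Horizontal neighbours are mirror images and have the same values. So $h_n$ is constant on each maximal horizontal segment, and $\sum_{w\in T_n}|dh_n(w)|^p=\Res_p^{-n}$. A full $\Y_h$-net can move vertically only through solid cells. Hence $|dh_n|$ has sum at least $1$ over its solid cells, and $\beta_n(\Y_h)\ge\Res_p^{n/p}$.

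For the reverse bound, let $\gamma_n$ be the least norm of a random set $A\subseteq T_n$ such that the top row is joined to the bottom row by a path whose vertical steps have both ends in $A$. Adding a uniform cell of each of these two rows gives $\beta_n(\Y_h)\le\gamma_n+2L^{-n/p}$.

By \eqref{minimax}, the network carries a random path from bottom to top whose edge set has norm $\Res_p^{1/p}$. Insert an independent optimal set for $\gamma_n$ in each square of this path. For any two vertically adjacent squares, add also a uniformly chosen pair of cells of level $n+1$ facing each other across the common side. Since there is no isolated contact point, these pairs join all the rows of level $n+1$ that lie along a given node. Therefore
\[
\gamma_{n+1}\le\Res_p^{1/p}\gamma_n+CL^{-n/p}.
\]
The linear test function gives $\Res_p\ge L^{p-2}>L^{-1}$. Hence $\gamma_n\le C\Res_p^{n/p}$, and the claim follows.

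\smallskip\noindent{\bf Claim 3.} $\theta(\Y_h)<\kappa(\Y_v)$ and $\theta(\Y_v)<\kappa(\Y_h)$.

In the network, choose a full column uniformly, and replace its bottom square by a uniform square of the bottom row. The $q$-th power of the norm of this path is $(L-1)a'^{1-q}+L^{1-q}<La'^{1-q}$. So $\Res_p<L^{p-1}/a'$. The other inequality follows by exchanging the two directions, since $a\ge a'$ was not used in Claims 1 and 2.

\smallskip
Suppose that $\Res_p<L^{p-1}/a$. Then $\theta(\Y_h)<\kappa(\Y_h)$ and $\theta(\Y_v)<\kappa(\Y_h)\le\kappa(\Y_v)$. Also $\theta(\A)=0$. So each basic family is a basis by itself, and $K$ is $(p,\ell)$-homogeneous.

Suppose that $\Res_p\ge L^{p-1}/a$, so that
\[
\kappa\le\kappa(\Y_h)\le\theta(\Y_h)<\kappa(\Y_v).
\]
If $\A$ were basic, it would be the only basic family and $K$ would be homogeneous. Proposition~\ref{restate} would then give $\theta(\Y_h)\le\kappa$. This would make $\Y_h$ critical, contradicting the minimality of $\A$. So $\Y_h$ is the only basic family, and it does not span. By Theorem~\ref{main}, $K$ is not $(p,\ell)$-homogeneous.
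\end{proof}

\section{List of definitions and notations}

\noindent
$(p,\#)$-homogeneous, $\|A\|$, $\GG(w)$, $\E_{M,m}$, $\sigma_m$ --- Section~\ref{SET}\\
essential face, type, wide, narrow, free, solid, net, pattern, hub --- Section~\ref{TYP}\\
closed, critical, basic, spans, basis --- Section~\ref{TYP}\\
$\F$, $\A$, $\gen\Z$, $\partial P$, $P^\bullet$, $e_n$, $R_n$, $\beta_n$, $\kappa$, $\theta$ --- Section~\ref{TYP}\\
framed carpet, $\Res_p$ --- Section~\ref{RES}\\
$\widehat P$, $\Z(P)$, $\pi$, $P_w$, $c_0$, $k_0$, $j_0$ --- Section~\ref{FOL}\\
$A_n$, $B(\W)$, $R_n^B$, $\N(\W)$ --- Section~\ref{NEC}

\end{document}
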